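# A short proof of Skorobogatov's counterexample

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

For a scheme $V$ put $\mathrm{Br}(V)=H^2(V,\mathbf G_m)$; all cohomology below is étale. Let $X$ be a smooth projective variety over $\mathbf Q$. Denote by $X(\mathbf A_{\mathbf Q})^{\mathrm{Br}}$ the set of adelic points $\{P_v\}$ satisfying
$$\sum_v \mathrm{inv}_v\,A(P_v)=0\qquad\text{for all } A\in \mathrm{Br}(X).$$
This set contains $X(\mathbf Q)$ by the reciprocity law, and its emptiness is Manin's obstruction to the existence of a rational point [M].

The first unconditional example with $X(\mathbf Q)=\emptyset$ and $X(\mathbf A_{\mathbf Q})^{\mathrm{Br}}\neq\emptyset$ is due to Skorobogatov ([S], see also [S2], Ch. 8). It is a bielliptic surface $X=(C\times D)/(\sigma,\rho)$, where $C$ and $D$ have genus one, $\sigma$ is a hyperelliptic involution, and $\rho$ is a translation. Another bielliptic example appears in [BS]. Examples of other geometric types were later built from fibrations over curves ([P], [HS], [CPS]).

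The difficult point is to control all of $\mathrm{Br}(X)$, and [S] does this in two stages. Transcendental classes are excluded by Grothendieck's description of the geometric Brauer group of a surface, together with a computation of the torsion of the Néron–Severi group. Algebraic classes are then studied through the Galois modules $\mathrm{Pic}$ and $\mathrm{NS}$ of both $X$ and $C\times D$. This requires the Albanese map, the geometric genus and the second Betti number of $X$.

We give a proof that treats all Brauer classes at once and computes no invariant of a surface. Let $J$ be the Jacobian of $C$. Modulo $\mathrm{Br}(D)$, a Brauer class on $C\times D$ is described by a $J$-torsor over $D$, defined up to a multiple of $[C]$. On such torsors $\sigma$ acts as $-1$, and our main observation is that $\rho$ acts as $+1$. A class coming from $X$ is invariant under $(\sigma,\rho)$, so modulo $\mathrm{Br}(D)$ it is killed by $2$. Hence it is killed by a 2-covering of $C$.

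The surface, and the idea of removing Brauer classes by a 2-covering, are Skorobogatov's. Our proof that $X(\mathbf Q)=\emptyset$ rearranges the valuation argument of [CSS] and [S]. Lemma 1 is a case of the classical comparison of Brauer groups with Tate–Shafarevich groups ([G], III, §§3–4). The torsor $\tau$ of Lemma 2 is a standard tool, used for Brauer groups of products in [SZ].

Section 2 contains the theorem and its complete proof. Section 3 records a more general statement given by the same argument. The construction starts from an element of order 4 in a Tate–Shafarevich group, and Siksek's appendix to [S] supplies one using computer calculations and the theorems of Rubin and Kolyvagin. Our appendix, which is not needed for the proof of the theorem, verifies his example by hand. No result of [S] is assumed.

## 2. The surface and its Brauer classes

Write $G=\mathrm{Gal}(\overline{\mathbf Q}/\mathbf Q)$. We begin with the data of ([S], Section 2).

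Fix an elliptic curve $J/\mathbf Q$ with $J(\mathbf Q)[2]=0$, and a $J$-torsor $C'$ whose class is an element of order 4 of the Tate–Shafarevich group Ш$(J)$. Let $\xi:C'\to C=C'/J[2]$ be the quotient map, so that $C$ is a $J$-torsor with $[C]=2[C']$. We identify the Jacobian of any $J$-torsor with $J$. Then $\xi_*=2$ and $\xi_*\xi^*=\deg\xi=4$, so $\xi^*=2$ on $J$.

Since $[C]$ has order 2, the curve $C$ has no rational point, but it has a rational divisor class of degree 2. Such a class maps $C$ onto an everywhere locally soluble conic, that is, onto $\mathbf P^1$. Thus $C$ has an equation $u^2=g(t)$ with $g$ quartic. Fix any such equation and put $\sigma(t,u)=(t,-u)$. Then $\sigma^*=-1$ on $J$.

Let $p,q\in\mathbf Z[x]$ be monic of degree 2, positive on $\mathbf Q$, and of resultant $\pm1$; for instance, $x^2+1$ and $x^2+2$. Use the same letters for the associated binary forms, and define a smooth curve $D\subset\mathbf P^3$ of genus one by
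$$y^2=p(x,w),\qquad z^2=q(x,w).$$
Take $(x:y:z:w)=(1:1:1:0)$ as its origin. The involution $\rho$ changing the signs of $y$ and $z$ has no fixed point, so it is the translation by a point $e\in D(\mathbf Q)$ of order 2.

Let $f:C\times D\to X$ be the quotient by $(\sigma,\rho)$. The smooth projective surface $X$ has the affine model
$$y^2=g(t)p(x),\qquad z^2=g(t)q(x).$$
Put $f'=f\circ(\xi,\mathrm{id}):C'\times D\to X$. For any $J$-torsor $Z$ we write $\pi:Z\times D\to D$ for the projection.

**Theorem** (Skorobogatov). (a) *The set $X(\mathbf Q)$ is empty.*

(b) *We have $f'^*\mathrm{Br}(X)\subset\pi^*\mathrm{Br}(D)$. For every $R\in D(\mathbf Q)$ and every $\{P_v\}\in C'(\mathbf A_{\mathbf Q})$, the adelic point $\{f'(P_v,R)\}$ lies in $X(\mathbf A_{\mathbf Q})^{\mathrm{Br}}$. In particular, this set is not empty.*

*Proof.* (a) A rational point of $X$ is a $G$-stable pair $\{(P,R),(\sigma P,\rho R)\}$ of geometric points of $C\times D$. The ratio $x:w$ is invariant under $\rho$, so we can write $R=(m:y:z:n)$ with $m,n$ coprime integers. The group $G$ sends $(y,z)$ to $\pm(y,z)$, so $yz\in\mathbf Q$.

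The integers $p(m,n)$ and $q(m,n)$ are positive, and they are coprime because the resultant is $\pm1$. Their product is the square $(yz)^2$, so each is a square. Thus $R$ is rational. As $\rho R\ne R$, no element of $G$ exchanges the two points of the pair. Hence $P\in C(\mathbf Q)$, a contradiction.

(b) Let $H=H^1(D,J)$ be the group of $J$-torsors over $D$. We call a class *constant* if it is pulled back from $\mathrm{Spec}\,\mathbf Q$. For a $J$-torsor $Z$ over $\mathbf Q$, let $\langle Z\rangle\subset H$ be the finite cyclic group generated by the constant class $[Z]$. Recall that the Brauer group of a regular integral noetherian scheme embeds in that of its function field, and so is torsion ([G], II, §1).

**Lemma 1.** *For every $J$-torsor $Z$ over $\mathbf Q$ there is an exact sequence*
$$\mathrm{Br}(D)\xrightarrow{\ \pi^*\ }\mathrm{Br}(Z\times D)\xrightarrow{\ r\ }H/\langle Z\rangle. \tag{2.1}$$
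*Let $Z_1$ be another $J$-torsor, let $\varphi:Z_1\to Z$ be a morphism of curves with $\varphi^*=m\in\mathbf Z$ on $J$, and let $\gamma$ be an automorphism of the curve $D$. If $\alpha\in H$ represents $r(B)$, then $m\gamma^*\alpha$ represents $r((\varphi,\gamma)^*B)$.*

*Proof.* We have $\pi_*\mathbf G_m=\mathbf G_m$, and $R^1\pi_*\mathbf G_m$ is represented by the Picard scheme $\mathrm{Pic}_Z$.

We recall why $R^2\pi_*\mathbf G_m=0$. Its stalks are the torsion groups $\mathrm{Br}(Z_{\mathcal O})$, where $\mathcal O$ runs over the strict henselizations of the local rings of $D$. By proper base change, the degree on the closed fibre identifies $H^2(Z_{\mathcal O},\mu_n)$ with $\mathbf Z/n$. This group is generated by the class of a section, which exists because $\overline{\mathbf Q}\subset\mathcal O$. The Kummer sequence then gives $\mathrm{Br}(Z_{\mathcal O})[n]=0$ for all $n$.

The Leray spectral sequence of $\pi$ therefore yields an exact sequence
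$$\mathrm{Br}(D)\to\mathrm{Br}(Z\times D)\to H^1(D,\mathrm{Pic}_Z).$$
Now take the cohomology of $0\to J\to\mathrm{Pic}_Z\to\mathbf Z\to0$ on $D$. The boundary of $1\in\mathbf Z$ is the class of $\mathrm{Pic}^1_Z=Z$, and $H^1(D,\mathbf Z)=0$ since $D$ is normal. Hence $H^1(D,\mathrm{Pic}_Z)=H/\langle Z\rangle$, which gives (2.1). The last assertion is the functoriality of the Leray sequence. QED

**Lemma 2.** *Every torsion element of $H$ is fixed by $\rho^*$.*

*Proof.* It suffices to treat elements of prime power order $n$. These come from $H^1(D,J[n])$, and we show that $\rho^*$ is the identity on this group.

Let $\tau\in H^1(D,D[n])$ be the class of the covering $n:D\to D$. Over $\overline{\mathbf Q}$ this is the maximal abelian unramified covering of exponent $n$. So $\lambda\mapsto\lambda_*\tau$ identifies the $G$-module $\mathrm{Hom}(D[n],J[n])$ with $H^1(D_{\overline{\mathbf Q}},J[n])$. By the inflation–restriction sequence, a class that vanishes over $\overline{\mathbf Q}$ is constant. Thus every element of $H^1(D,J[n])$ has the form
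$$c+\lambda_*\tau,\qquad c\ \text{constant},\quad\lambda\in\mathrm{Hom}_G(D[n],J[n]). \tag{2.2}$$
Constant classes are fixed by $\rho^*$, so only the second term matters.

If $n$ is odd, then $n(x+e)=nx+e$. So translation by $e$ is a $D[n]$-equivariant lifting of $\rho$ to the covering, and $\rho^*\tau=\tau$.

If $n$ is a power of 2, then $\lambda=0$. Indeed, all composition factors of the $G$-module $D[n]$ have order 2, because $D[2]$ contains the rational point $e$. All those of $J[n]$ have order 4, because $J(\mathbf Q)[2]=0$ means that $J[2]$ is simple. QED

We return to the theorem. Take $A\in\mathrm{Br}(X)$, and let $\alpha\in H$ represent $r(f^*A)\in H/\langle C\rangle$. Since $A$ is torsion and $\langle C\rangle$ is finite, $\alpha$ is torsion. The class $f^*A$ is invariant under $(\sigma,\rho)$, so the two lemmas give
$$\alpha\equiv-\rho^*\alpha=-\alpha \pmod{\langle C\rangle}. \tag{2.3}$$
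Hence $2\alpha\in\langle C\rangle\subset\langle C'\rangle$. By Lemma 1 applied to $\xi$, the element $2\alpha$ represents $r(f'^*A)\in H/\langle C'\rangle$. Therefore $r(f'^*A)=0$, and $f'^*A=\pi^*B$ for some $B\in\mathrm{Br}(D)$.

For $R$ and $\{P_v\}$ as in the statement, the reciprocity law for $B(R)\in\mathrm{Br}(\mathbf Q)$ now gives
$$\sum_v\mathrm{inv}_v\,A(f'(P_v,R))=\sum_v\mathrm{inv}_v\,B(R)=0.$$
Such $R$ and $\{P_v\}$ exist, because $D$ has a rational origin and $C'$ is projective and everywhere locally soluble. QED

## 3. Other fields and other curves

The inclusion in (b) was proved without using any arithmetic of $\mathbf Q$. Moreover, the hypothesis on $J[2]$ can be traded for one more division by 2.

**Proposition.** *Let $J$ and $D$ be elliptic curves over a field $k$ of characteristic zero, and let $\rho$ be the translation by a point of order 2 of $D(k)$. Let $C$ be a $J$-torsor which is a double cover of $\mathbf P^1_k$ with involution $\sigma$, and put $X=(C\times D)/(\sigma,\rho)$. Let $C'$ be a $J$-torsor with $C'/J[m]=C$, so that $m[C']=[C]$. Assume that either*

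(a) *$m=2$ and $J(k)[2]=0$, or*

(b) *$m=4$.*

*Then the image of $\mathrm{Br}(X)$ in $\mathrm{Br}(C'\times D)$ is contained in $\pi^*\mathrm{Br}(D)$.*

*Proof.* In case (a) the argument of Section 2 applies unchanged.

In case (b), Lemma 1 and (2.2) still hold. Over $\overline k$ the map $\rho$ lifts to a translation of the covering $n:D\to D$, so $\rho^*\tau-\tau$ is constant. This class is then both fixed and negated by $\rho^*$, so it is killed by 2. By (2.2) we get $2\rho^*\alpha=2\alpha$ for all torsion $\alpha\in H$. Since $2[C]=0$, doubling the first congruence in (2.3) gives $4\alpha=0$. Pull-back along $C'\to C$ is multiplication by 4 on $J$, and Lemma 1 finishes the proof. QED

## Appendix. Siksek's example by hand

Put $g(t)=3t^4-18t^2-13t-9$ and
$$M_1=\begin{pmatrix}1&0&0&0\\0&1&0&0\\0&0&-3&0\\0&0&0&-1\end{pmatrix},\qquad M_2=\begin{pmatrix}2&1&2&1\\1&1&0&0\\2&0&0&1\\1&0&1&3\end{pmatrix}.$$
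Let $C$ be the curve $u^2=g(t)$. Let $C'\subset\mathbf P^3$ be given by $F_1=F_2=0$, where $F_i(\mathbf x)=\mathbf xM_i\mathbf x^t$. These are Siksek's curves in coordinates with smaller coefficients. His quartic $3(T^4-54T^2-117T-243)$ equals $81g(t)$ for $T=3t$.

**Lemma.** *The curve $J:y^2=x^3-1221$ has no rational point of order 2, and $C'$ represents an element of order 4 of* Ш$(J)$ *with $2[C']=[C]$.*

*Proof.* The first claim holds because $1221=3\cdot11\cdot37$ is not a cube. We use two classical facts.

* The Jacobian of $u^2=at^4+ct^2+dt+h$ is $y^2=x^3-27I_2x-27I_3$, where $I_2=12ah+c^2$ and $I_3=72ach-27ad^2-2c^3$ (see [A]).
* If $\det(tM_1+M_2)$ is a separable quartic, the base locus of the pencil is a torsor under the Jacobian of $u^2=\det(tM_1+M_2)$, and twice its class is the class of that curve ([W], Thm. 1.1).

Here $I_2=0$, $I_3=27\cdot1221$, the discriminant of $g$ is $-27\cdot1221^2$, and $\det(tM_1+M_2)=g(t)$. So $C$ and $C'$ are $J$-torsors with $2[C']=[C]$ and $2[C]=0$. It remains to show that $C'$ is everywhere locally soluble and that $C(\mathbf Q)=\emptyset$.

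(1) *Local points on $C'$.* At $(1,s,-(s^2+2s+2)/4,0)$ the form $F_2$ vanishes, while $F_1$ is positive for $s=0$ and negative for large $s$. This gives a real point. At a prime $\ell\nmid2\cdot1221$ the reduction of $C'$ is smooth of genus one, so it has a point, which lifts. For the other primes use the following vectors.

| $\ell$ | $\mathbf x$ | $\mathbf xM_1$ | $\mathbf xM_2$ | $F_1(\mathbf x)$ | $F_2(\mathbf x)$ |
|---|---|---|---|---|---|
| $2$ | $(2,1,2,1)$ | $(2,1,-6,-1)$ | $(10,3,5,7)$ | $-8$ | $40$ |
| $3$ | $(0,1,1,1)$ | $(0,1,-3,-1)$ | $(4,1,1,4)$ | $-3$ | $6$ |
| $11$ | $(2,4,-5,0)$ | $(2,4,15,0)$ | $(-2,6,4,-3)$ | $-55$ | $0$ |
| $37$ | $(0,18,3,1)$ | $(0,18,-9,-1)$ | $(25,18,1,6)$ | $296$ | $333$ |

In each row $\mathbf xM_1$ and $\mathbf xM_2$ are independent modulo $\ell$, so Hensel's lemma gives a $\mathbf Q_\ell$-point. For $\ell=2$ one applies it to the polynomials $F_i(\mathbf x+4\mathbf y)/8$ in $\mathbf y$.

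(2) *The rank of $J$ is zero.* For $d=-1221$ and for $d=27\cdot1221=81\cdot407$, put $K=\mathbf Q(\sqrt d)$. Send a rational point of $y^2=x^3+d$ to the class of $\eta=y-\sqrt d$ in $K^*/K^{*3}$, and the origin to 1. By the classical descent via a 3-isogeny, the product of the orders of the two images is $3^{\mathrm{rk}\,J(\mathbf Q)}$ ([CP], Prop. 2.2). So we must show that $\eta$ is always a cube.

We have $\eta\bar\eta=x^3$ and $\bar\eta-\eta=2\sqrt d$, and no prime dividing $2d$ splits in $K$. At each prime of $K$, therefore, either $\eta$ and $\bar\eta$ have the same valuation or one of them is a unit. It follows that $(\eta)$ is the cube of a fractional ideal.

Let $d=-1221$. The reduced forms $aX^2+2bXY+cY^2$ with $ac-b^2=1221$ have $(a,b)$ equal to one of
$$(1,0),\ (3,0),\ (11,0),\ (33,0),\ (2,1),\ (6,3),\ (22,11),\ (35,2),$$
$$(13,\pm1),\ (26,\pm1),\ (5,\pm2),\ (7,\pm2),\ (25,\pm2),\ (10,\pm3),$$
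$$(15,\pm3),\ (30,\pm3),\ (14,\pm5),\ (21,\pm9),\ (31,\pm9),\ (35,\pm12).$$
The class number is thus 32. The units are $\pm1$, so $\eta$ is a cube.

Let $d=81\cdot407$. The Minkowski bound of $K$ is less than 21, and $3,5,19$ are inert. For $a=20,22,21,15$ the norms of $a+\sqrt{407}$ are $-7,\ 7\cdot11,\ 2\cdot17,\ -2\cdot7\cdot13$. So the class group is generated by the ramified prime above 2, and $\eta$ is a unit times a cube.

The units modulo cubes form a group of order 3. The unit $2663+132\sqrt{407}$ is not a cube in $K_3=\mathbf Q_3(\sqrt{407})$: for $a,b\in\mathbf Z_3$, the coefficient $3a^2b+407b^3$ of $\sqrt{407}$ in $(a+b\sqrt{407})^3$ is either prime to 3 or divisible by 9. It is therefore enough to show that $\eta$ is a cube in $K_3$.

If $v_3(y)>0$, then $v_3(x)>0$, and $x^3+81\cdot407$ either has valuation 3 or is 81 times a unit congruent to 2 modulo 3. Neither is a square, so $v_3(y)\le0$. Then $\eta/\bar\eta\equiv1\pmod 9$, so $\eta/\bar\eta=\eta^2/x^3$ is a cube in $K_3$. Hence so is $\eta$.

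(3) *The curve $C$ has no rational point.* By (2) and the absence of 2-torsion, $J(\mathbf Q)$ is finite of odd order. If $P\in C(\mathbf Q)$, write $\sigma P=P+2j$ with $j\in J(\mathbf Q)$. Then $P+j$ is fixed by $\sigma$, so $g$ has a rational root. This is impossible, since $g\equiv t^4+t+1\pmod2$. QED
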